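\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large\bf Degenerate BPS Vacua and Vortices in the\\[2mm]
Inhomogeneous Abelian Chern-Simons Higgs Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We count the BPS solutions in the broken phase of the U(1) Chern-Simons Higgs model with a magnetic impurity. A broken vacuum exists for every H\"older continuous impurity that vanishes at infinity, and it is unique under a monotonicity condition that covers all Gaussian dips. In general it is degenerate: a single narrow Gaussian bump can support three gauge-inequivalent broken vacua, and $k$ bumps can support $3^k$. Topological vortices are not determined by their zeros either. For every impurity and every $n\ge12$, there is an open set of positions of $n$ zeros for which at least $3^{\lfloor n/12\rfloor}$ inequivalent solutions exist. This includes the homogeneous model, so the question of uniqueness of topological Chern-Simons multivortices on the plane has a negative answer. We give an explicit counterexample with twelve simple zeros. All proofs are analytic.
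\end{abstract}

\section{Introduction}

In a field theory with a BPS sector one can often describe all configurations of minimal energy. The standard example is the abelian Higgs model, where each choice of $n$ zeros of the scalar field gives exactly one vortex solution up to gauge transformations~\cite{JT}. A magnetic impurity can be added without losing the Bogomolny bound~\cite{HKT,TW}. The vacuum then acquires a spatial profile, but existence and uniqueness continue to hold~\cite{JKK}.

Less is known for the self-dual Chern-Simons Higgs (CSH) model~\cite{HKP,JW,JLW}. Topological vortices with arbitrary zeros exist on the plane~\cite{Wang,SY}, and the rotationally symmetric ones are unique~\cite{CHMY}. Choe~\cite{Choe} proved uniqueness when the distances between distinct zeros are all larger than a constant $C(n)$, or all smaller than $1/C(n)$. On a torus there are several solutions with the same zeros~\cite{T96}, but the one of topological type is unique at small Chern-Simons coupling~\cite{Choe,T07}. Huang and Lin~\cite{HL} related the torus problem with collapsing zeros to uniqueness on the plane for general positions. To our knowledge, that planar question has remained open.

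The CSH model with a magnetic impurity was introduced by Han and Yang~\cite{HY}, who remarked that topological vortices exist for square-integrable impurities. Kim, Kwon, Song and Kim~\cite{KKSK} showed that its broken vacuum is a nonconstant solution of the Bogomolny equations with zero energy and zero spin. They computed the vacuum and the solitons numerically for a Gaussian impurity, and identified the $2n$ zero modes of an $n$-vortex with the positions of its zeros. Related solutions and their scattering were studied in~\cite{BCM}. These works do not determine how many vacua there are, or how many vortices share a set of zeros.

In this paper we show that both numbers can be arbitrarily large. For the Gaussian impurity $\sigma=-\beta e^{-\alpha^2r^2}$ of~\cite{KKSK}, the broken vacuum is unique whenever $\beta\ge-e^{3/2}/2$, but there are at least three in an explicit region of negative $\beta$. For every impurity, including none, the number of $n$-vortex solutions with suitably placed common zeros grows at least exponentially with $n$. In the homogeneous model, uniqueness fails for twelve explicit points and for every large round patch of a sufficiently dilute lattice.

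We use the monotone iteration familiar in this subject~\cite{SY,CY} and the fixed point index argument behind Amann's three-solutions theorem~\cite{Amann}. The main new ingredients are explicit subsolutions and supersolutions that cross each other. They were suggested by the picture of a large vortex as a bubble of symmetric phase~\cite{JLW,BG}, and by the known nonuniqueness in the analogous free boundary problem~\cite{Henrot}.

Section 2 sets up the equation and states a rule for counting its solutions. Section 3 treats the vacuum and section 4 the topological vortices. We conclude in section 5. The two lemmas of section 2 are proved in appendices A and B.

\section{BPS Equation and Counting of Solutions}

The Lagrangian density of the model~\cite{HY,KKSK} is
\begin{equation}
\mathcal L=\frac\kappa2\epsilon^{\mu\nu\rho}A_\mu\partial_\nu A_\rho
-\overline{D_\mu\phi}D^\mu\phi
-\frac1{\kappa^2}|\phi|^2\big(|\phi|^2-v_0^2w\big)^2+v_0^2\sigma B ,
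\end{equation}
where $w=1+\sigma$. By an \emph{impurity} we mean any locally H\"older continuous function $\sigma(x)$ on $\R^2$ that tends to zero at infinity. The Bogomolny equations are
\begin{equation}
(D_1+iD_2)\phi=0,\qquad B=\frac2{\kappa^2}|\phi|^2\big(v_0^2w-|\phi|^2\big).
\end{equation}
We measure lengths in units of $1/m$, where $m=2v_0^2/\kappa$, and put $u=\ln(|\phi|^2/v_0^2)$. If $x_1,\dots,x_n$ are the zeros of $\phi$, the equations reduce to
\begin{equation}\label{eq}
\Delta u=f(x,u)+4\pi\sum_{a=1}^n\delta(x-x_a),\qquad f(x,u)=e^u(e^u-w).
\end{equation}
A solution is \emph{topological} if $u\to0$ at infinity. A \emph{broken vacuum} is a topological solution with $n=0$. The fields are recovered from $u$ in the usual way~\cite{JT,KKSK}, and different $u$ give gauge-inequivalent fields because $|\phi|$ differs. We write $r=|x|$ and denote by $D_R(c)$ the open disc of radius $R$ about $c$, with $D_R=D_R(0)$.

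All topological solutions with the same $n$ are degenerate in energy. To see this, suppose that $\sigma=O(r^{-s})$ with $s>1$. At large $r$ the equation has the form $\Delta u-c(x)u=-e^u\sigma$ with $c\to1$. Comparison with a multiple of $r^{-s}$ and the interior gradient estimate give $u,\nabla u=O(r^{-s})$. The surface terms in the flux and in the Bogomolny decomposition then vanish, so that
\begin{equation}
\Phi_B=2\pi n,\qquad E=2\pi nv_0^2 .
\end{equation}
For $n=0$, the angular momentum found in~\cite{KKSK} is
\[
J=\frac\kappa4\int(x\cdot\nabla u)\Delta u
=\frac\kappa4\lim_{R\to\infty}\oint_{r=R}r\Big[(\partial_ru)^2-\frac12|\nabla u|^2\Big]=0 .
\]
Here integrals over the plane are limits of integrals over discs. Thus every broken vacuum has zero energy, flux and spin.

To remove the singularities, fix $\Lambda\ge4$ with $|w|\le\Lambda$ and set
\begin{equation}
u_0=\sum_aU\Big(\frac\Lambda4|x-x_a|\Big),\qquad
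U(t)=\begin{cases}\ln t^2+1-t^2,&t\le1,\\0,&t\ge1.\end{cases}
\end{equation}
Then $u_0\le0$, and $\psi=u-u_0$ obeys
\begin{equation}\label{reg}
\Delta\psi=g(x,\psi)\equiv f(x,u_0+\psi)+\frac{\Lambda^2}4\sum_a\mathbf 1_{D_{4/\Lambda}(x_a)} .
\end{equation}

We call $S$ a \emph{subsolution} on an open set if, away from the points $x_a$, it is continuous and $\Delta S\ge f(x,S)$ in the sense of distributions. A \emph{supersolution} satisfies the opposite inequality. Both properties are local. By Kato's inequality, the maximum of two subsolutions is a subsolution and the minimum of two supersolutions is a supersolution.

The constant $-\ln2$ is a subsolution where $w\ge1/2$, and $\ln\Lambda$ is a supersolution everywhere. Since $Q\le e^Q(e^Q-1)$ for $Q\ge0$, we also have
\begin{equation}\label{crit}
Q\ge0,\quad(-\Delta+1)Q\ge e^Q\sigma\quad\Longrightarrow\quad Q\text{ is a supersolution}.
\end{equation}
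We will solve this inequality with the Green function $G=K_0(r)/2\pi$ of $-\Delta+1$. It is positive and integrable, so $G*\sigma\to0$ at infinity for any impurity.

A \emph{lower barrier} is a subsolution $S$ on $\R^2$ such that $S-u_0$ is bounded and continuous and $\limsup_{r\to\infty}S<0$. An \emph{upper barrier} is a supersolution $P$ on $\R^2$ such that $\liminf_{r\to\infty}P>0$ and $P-u_0$ has a limit in $(-\infty,+\infty]$ at each $x_a$. In particular, an upper barrier may be regular at some of the zeros.

\begin{lemma}[Counting rule]\label{count}
Equation \eqref{eq} has a topological solution for every impurity and every choice of $n\ge0$ zeros. Suppose that there are lower barriers $S_1,\dots,S_k$ and upper barriers $P_1,\dots,P_k$ such that
\[
S_i\le P_j\ \text{ everywhere for }i\ne j,\qquad S_j>P_j\ \text{ at some point for each }j.
\]
Then there are at least $3^k$ topological solutions. For each $j$, one of them satisfies $u\ge S_j$ and another satisfies $u\le P_j$.
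\end{lemma}

We will also need a subsolution that hides a group of zeros, or the impurity, in a deep well.

\begin{lemma}[Wells]\label{well}
Given $n$, $\Lambda$, $\varrho>1$ and $K$, there is $\varrho'>\varrho$, depending only on these numbers, with the following property. Suppose that all zeros in $D_{\varrho'+1}(c)$ lie in $D_{\varrho-1}(c)$, and that $w\ge3/4$ on $D_{\varrho'}(c)\setminus D_\varrho(c)$. Then there is a subsolution $S$ on $D_{\varrho'}(c)$ such that $S-u_0$ is continuous and at most $-\ln2$, $S=-\ln2$ near the boundary, and $S-u_0\le-K$ on $D_\varrho(c)$.
\end{lemma}

Two standard facts are used below. First, if $d$ is bounded and continuous and $(-\Delta+M)d\ge0$ on $\R^2$ with $M>0$, then either $d>0$ everywhere or $d\equiv0$. Second, if a bounded function satisfies $\Delta d\le h$ on a punctured disc with $h$ bounded, then it does so on the whole disc.

\section{Degenerate Inhomogeneous BPS Vacua}

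We first give a condition for uniqueness. It also covers vortices centered at the origin, and it does not assume rotational symmetry. The proof adapts the dilation argument used for star-shaped free boundary problems, known as Lavrent'ev's principle.

\begin{theorem}\label{uniq}
Suppose that, for some $\gamma\le1$,
\begin{equation}\label{mono}
\lambda^\gamma w(\lambda x)\ge w(x)\qquad\text{for all }\lambda\ge1,\ x\in\R^2 .
\end{equation}
Then for each $n\ge0$ there is exactly one topological solution with $n$ zeros at the origin and no others.
\end{theorem}

\begin{proof}
Existence follows from Lemma~\ref{count}. Let $u$ and $\tilde u$ be two solutions, and put $u_\lambda(x)=u(\lambda x)+(2-\gamma)\ln\lambda$ for $\lambda\ge1$. Away from the origin,
\[
\Delta u_\lambda=\lambda^{2\gamma-2}e^{2u_\lambda}-\lambda^\gamma w(\lambda x)e^{u_\lambda}\le f(x,u_\lambda).
\]
Both $u$ and $\tilde u$ equal $n\ln\min(1,r^2)$ plus a continuous function that vanishes at infinity. Hence $d_\lambda=u_\lambda-\tilde u$ is bounded and continuous, depends continuously on $\lambda$ in the supremum norm, and is positive for large $\lambda$.

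Suppose that $d_\lambda\ge0$ for some $\lambda>1$. Since $u_\lambda$ and $\tilde u$ are bounded above, $\Delta d_\lambda\le Md_\lambda$ for some $M>0$. Moreover $d_\lambda\to(2-\gamma)\ln\lambda>0$ at infinity. The maximum principle gives $\inf d_\lambda>0$.

The set of $\lambda>1$ with $d_\lambda\ge0$ is therefore nonempty, closed and open in $(1,\infty)$. Letting $\lambda\to1$ gives $u\ge\tilde u$, and exchanging the two solutions completes the proof.
\end{proof}

Consider the Gaussian impurity
\begin{equation}\label{gauss}
\sigma=-\beta e^{-\alpha^2r^2}.
\end{equation}
If $\beta\ge0$, then \eqref{mono} holds with $\gamma=0$. If $\beta<0$, it holds with $\gamma=1$ provided that
\[
(rw)'=1-|\beta|(2\alpha^2r^2-1)e^{-\alpha^2r^2}\ge0 .
\]
The maximum of $(2t-1)e^{-t}$ is $2e^{-3/2}$. So the broken vacuum and the centered $n$-vortices are unique for all $\alpha>0$ and $\beta\ge-e^{3/2}/2$. This includes the value $\beta=1$ mainly used in~\cite{KKSK}.

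A tall and narrow bump behaves differently. The scalar field can almost ignore it, or it can grow large inside it.

\begin{theorem}\label{vac}
Let $\sigma_0\ge0$ be an impurity such that
\begin{equation}\label{bump}
\sigma_0\ge5/\xi\ \text{ on }D_\xi\text{ for some }0<\xi\le1,\qquad\sup G*\sigma_0<1/e .
\end{equation}
Then $\sigma=\sigma_0$ has at least three broken vacua. More generally, $\sigma=\sum_{j=1}^k\sigma_0(x-c_j)$ has at least $3^k$ broken vacua whenever the centers $c_j$ are sufficiently far apart.
\end{theorem}

\begin{proof}
Put $\sigma_j=\sigma_0(\cdot-c_j)$ and $\Lambda=1+k\sup\sigma_0$. Define the $C^1$ function
\begin{equation}
V(x)=\begin{cases}1-r^2/\xi^2-\ln\xi,&r\le\xi,\\[1mm]
-\ln\big[r\big(1+\ln(r/\xi)\big)\big],&r\ge\xi .\end{cases}
\end{equation}
For $r>\xi$ we have $\Delta V=e^{2V}$, so $V$ is a subsolution there for any $w\ge0$. For $r<\xi$ we have $\Delta V=-4/\xi^2$, and the subsolution inequality reads $\xi w\ge y+4/y$ with $y=\xi e^V\in[1,e]$. This holds when $\xi w\ge5$. The constant $-1$ is a subsolution because $w\ge1$. Hence
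\[
S_j=\max\{-1,V(\cdot-c_j)\}
\]
is a lower barrier. It equals $-1$ outside $D_e(c_j)$, and it satisfies $S_j(c_j)\ge1$ and $S_j\le\ln(e/\xi)\le\ln\Lambda$.

Choose constants $\delta$, $\varrho$, $L$ in the following order:
\begin{itemize}
\item $\delta>0$ with $2\delta+e\sup G*\sigma_0<1$;
\item $\varrho$ with $e\Lambda\sigma_0\le\delta$ outside $D_\varrho$;
\item $L\ge e\Lambda$ with $L\,G*\sigma_0\ge\ln\Lambda$ on $D_e$.
\end{itemize}
Take the centers so far apart that $L\sum_{i\ne j}G*\sigma_i\le\delta$ on $D_\varrho(c_j)$ for every $j$, and set
\[
Q_j=\delta+e\,G*\sigma_j+L\sum_{i\ne j}G*\sigma_i,\qquad P_j=\min\{\ln\Lambda,Q_j\}.
\]
On $D_\varrho(c_j)$ we have $Q_j<1$. At any point where $Q_j<1+\ln\Lambda$, it follows that $e^{Q_j}\sigma_j\le e\sigma_j+\delta$ and $e^{Q_j}\sigma_i\le L\sigma_i$. Therefore
\[
e^{Q_j}\sigma\le\delta+e\sigma_j+L\sum_{i\ne j}\sigma_i=(-\Delta+1)Q_j
\]
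on that set. By \eqref{crit}, $P_j$ is a supersolution on $\R^2$. It tends to $\delta$ at infinity, so it is an upper barrier.

For $i\ne j$ we have $P_j=\ln\Lambda\ge S_i$ on $D_e(c_i)$, and $P_j>0>S_i$ elsewhere. Finally $P_j(c_j)<1\le S_j(c_j)$, so Lemma~\ref{count} applies.
\end{proof}

Let us apply this to \eqref{gauss} with $\beta<0$ and $\alpha\ge1$. With $\xi=1/(\sqrt2\alpha)$, the first condition in \eqref{bump} becomes $|\beta|\ge5\sqrt{2e}\,\alpha$, and $5\sqrt{2e}<12$. The Fourier transform of $\sigma$ is positive, so $G*\sigma$ is largest at the origin, where
\[
G*\sigma(0)=\frac{|\beta|}{4\alpha^2}\int_0^\infty\frac{e^{-t/4\alpha^2}}{1+t}\,dt
<\frac{|\beta|}{4\alpha^2}\ln(1+4\alpha^2).
\]
The last step is an integration by parts followed by Jensen's inequality. Hence a single Gaussian impurity has \emph{at least three broken vacua} if
\begin{equation}\label{window}
\alpha\ge85,\qquad12\alpha\le-\beta\le\frac{4\alpha^2}{e\ln(1+4\alpha^2)} .
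\end{equation}
This interval of $\beta$ is nonempty for every $\alpha\ge85$. One of the vacua has $|\phi|^2<e\,v_0^2$ everywhere, while another has $|\phi(0)|^2\ge\sqrt2\,e\alpha\,v_0^2$.

Theorem~\ref{vac} also shows that the restriction $\gamma\le1$ in Theorem~\ref{uniq} is sharp. For $1<\gamma<2$, the impurity $\sigma=10\alpha(1+\alpha^2r^2)^{-\gamma/2}$ satisfies \eqref{mono} with that $\gamma$ and with every larger exponent. It satisfies the first condition in \eqref{bump} with $\xi=1/\alpha$. It satisfies the second for large $\alpha$, because $\sigma\le10\alpha^{1-\gamma}r^{-\gamma}$ and $G*r^{-\gamma}$ is bounded.

\section{Topological Vortices with Common Zeros}

The following picture motivates the construction and is not used in the proofs. Zeros that are several core radii apart can each carry a separate vortex. The same zeros can also lie deep inside one bubble of the symmetric phase. There $u$ is nearly harmonic away from the zeros, and $|\nabla u|\simeq1$ at the wall, so the radius of the bubble is about $2n$. Separate vortices can be packed in a disc of radius of order $\sqrt n$. For large $n$ both arrangements should therefore be possible. We construct a barrier for each.

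\subsection{Separated vortices}

Suppose that the zeros are simple and at mutual distances at least $28/3$. Put $\rho=14/3$ and $t=|x-x_a|^2/\rho^2$, and define
\begin{equation}\label{sep}
S^{\rm sep}=\begin{cases}\displaystyle\ln\frac t{1+t^2}&\text{on each }D_\rho(x_a),\\[2mm]
-\ln2&\text{elsewhere}.\end{cases}
\end{equation}
The discs are disjoint, and $S^{\rm sep}$ is $C^1$ across their boundaries. Inside a punctured disc,
\[
\Delta S^{\rm sep}=-\frac{16}{\rho^2}\frac t{(1+t^2)^2},\qquad
f(x,S^{\rm sep})=-\big[w(1+t^2)-t\big]\frac t{(1+t^2)^2}.
\]
If $w\ge1-1/200$, the bracket is at least $3/4-1/100$, which exceeds $16/\rho^2=36/49$. Thus $S^{\rm sep}$ is a subsolution wherever $w\ge1-1/200$. For $\sigma=0$ it is a lower barrier.

\subsection{A bubble of the symmetric phase}

Identify $x$ with $z\in\mathbb C$, and let $F(z)$ be a polynomial whose roots are the zeros $x_a$. For constants $c,\mu>0$, put
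\begin{equation}\label{bub}
X=c\,|F|^2e^{-\mu r^2},\qquad P^{\rm bub}=\ln\Big(\frac98\,\frac X{1+X}\Big).
\end{equation}
Away from the zeros $\Delta\ln X=-4\mu$, and so
\[
\Delta P^{\rm bub}=-\frac{4\mu(1+X)+X|\nabla\ln X|^2}{(1+X)^2}.
\]
Hence $P^{\rm bub}$ is a supersolution wherever
\begin{equation}\label{super}
4\mu(1+X)+X|\nabla\ln X|^2>\frac98X\Big[w(1+X)-\frac98X\Big].
\end{equation}
Note that $X|\nabla\ln X|^2=4ce^{-\mu r^2}|F'-\mu\bar zF|^2$. Both sides of \eqref{super} are therefore continuous in $z$ and in the coefficients of $F$, even at the zeros.

For $w=1$, the right side of \eqref{super} is $\frac98X(1-X/8)$. The inequality then holds at any point where
\begin{equation}\label{ab}
\text{(a)}\ \ \frac98X<4\mu\qquad\text{or}\qquad
\text{(b)}\ \ |\nabla\ln X|^2>\frac98\Big(1-\frac X8\Big).
\end{equation}
To check (b) we will use
\begin{equation}\label{slope}
|\nabla\ln X|\ge\frac2r\,{\rm Re}\frac{zF'}F-2\mu r,\qquad
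{\rm Re}\frac1{1+\zeta}\ge\frac1{1+|\zeta|}\quad(|\zeta|<1).
\end{equation}

Now let $\sigma=0$. Suppose that all zeros lie in a disc $D_R$, that (a) or (b) holds at each point of its closure, and that $X>8$ on its boundary. Then $P^{\rm bub}>0$ on the boundary. Positive constants are supersolutions, so for small $\delta>0$ the function equal to $\min\{P^{\rm bub},\delta\}$ in $D_R$ and to $\delta$ outside is an upper barrier. By Lemma~\ref{count}, there are three solutions as soon as $P^{\rm bub}<S^{\rm sep}$ at one point of $D_R$.

\subsection{Twelve vortices}

\begin{theorem}\label{twelve}
Let $\sigma=0$, and let the zeros be the twelve roots of
\begin{equation}\label{F12}
F(z)=16^{-12}\,(z^9+14.25^9)(z^3-5.4^3).
\end{equation}
Then \eqref{eq} has at least three topological solutions. One of them has $|\phi|^2\ge v_0^2/2$ at all points at distance at least $14/3$ from the zeros, including the origin. Another has $|\phi|^2<v_0^2/250$ on the whole disc $D_{16}$.
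\end{theorem}

\begin{proof}
The zeros form a triangle and a nonagon, and the smallest angle between a vertex of one and a vertex of the other is $20^\circ$. The shortest distances are
\begin{gather*}
5.4\sqrt3>9.35,\qquad28.5\sin20^\circ>9.7,\\
\big(14.25^2+5.4^2-153.9\cos20^\circ\big)^{1/2}>9.35 .
\end{gather*}
All exceed $28/3$, so \eqref{sep} is a lower barrier. Since $5.4>\rho$, we have $S^{\rm sep}(0)=-\ln2$.

In \eqref{bub} take $c=1/600$ and $\mu=1/1000$, and work on the closed disc of radius $24$. For $r\ge16$ put $p=(14.25/r)^9$ and $q=(5.4/r)^3$. Then
\begin{equation}\label{Fb}
(r/16)^{12}(1-p)(1-q)\le|F|\le(r/16)^{12}(1+p)(1+q),
\end{equation}
and the lower bound increases with $r$. By \eqref{slope} and the convexity of $1/(1+t)$,
\begin{equation}\label{sl12}
|\nabla\ln X|\ge\frac2r\Big(\frac9{1+p}+\frac3{1+q}\Big)-2\mu r\ge\frac{24}{d(r)}-\frac r{500},
\end{equation}
where $d(r)=r\,[1+(3p+q)/4]$. The function $d$ is convex, so on any interval it is bounded by the larger of its endpoint values. Substitution at four radii gives the following bounds.
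\[
\begin{array}{c|cccc}
r&16&21&22&24\\\hline
p\le&0.353&0.031&0.021&0.010\\
q\le&0.039&0.018&0.015&0.012\\
d\le&20.4&21.6&22.5&24.3\\
|F|^2&\le2&\ge600&\ge1920&\ge16000
\end{array}
\]

By the maximum modulus principle, $|F|^2\le2$ for all $r\le16$. There $\frac98X\le3/800<4\mu$, which is condition (a). For larger $r$ we use \eqref{Fb} and \eqref{sl12}, together with $e^{-\mu r^2}>0.6$ for $r\le22$ and $e^{-\mu r^2}>0.55$ for $r\le24$:
\[
\begin{array}{c|ccc}
\text{interval}&X\ge&|\nabla\ln X|^2\ge&\frac98(1-X/8)\le\\\hline
16\le r\le21&0&1.14&1.125\\
21\le r\le22&0.6&1.045&1.041\\
22\le r\le24&1.75&0.882&0.879
\end{array}
\]
Condition (b) holds in each row. At $r=24$ we have $X\ge16000\cdot0.55/600>8$. Section 4.2 therefore gives an upper barrier. On $D_{16}$ it satisfies $e^P\le\frac98X\le3/800<1/250$, so it lies below $S^{\rm sep}$ at the origin. Lemma~\ref{count} completes the proof.
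\end{proof}

\subsection{Large clusters}

The degeneracy does not depend on any symmetry of the zeros.

\begin{theorem}\label{cluster}
Let $\sigma=0$ and $n\ge2$. If $n$ simple zeros lie in a disc of radius $n/3$ and have mutual distances at least $28/3$, then \eqref{eq} has at least three topological solutions.
\end{theorem}

\begin{proof}
Center the disc at the origin. Comparing areas gives $n\rho^2\le(n/3+\rho)^2$, that is, $14\sqrt n\le n+14$. For $n\ge2$ this forces $n>100$. Take
\[
F=(2n/3)^{-n}\prod_a(z-x_a),\qquad\mu=n^{-2},\qquad c=3\mu .
\]
For $r\le n/3$ we have $|F|\le1$. Hence $\frac98X\le\frac{27}8\mu$, and (a) holds. For $n/3<r\le4n/3$, \eqref{slope} gives
\[
|\nabla\ln X|\ge\frac{2n}{r+n/3}-2\mu r\ge\frac65-\frac8{3n}>1.17,
\]
and (b) holds. At $r=4n/3$ we have $X\ge3n^{-2}e^{-16/9}(9/4)^n>8$. Thus section 4.2 gives an upper barrier.

The segment joining two zeros contains a point where $S^{\rm sep}=-\ln2$. At that point $r\le n/3$, so $e^{P^{\rm bub}}<4/n^2<1/2$. Lemma~\ref{count} applies.
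\end{proof}

A disc of radius $R$ contains of order $R^2$ points of any given planar lattice. The theorem thus applies to every sufficiently large round patch of any lattice whose points are at least $28/3$ apart.

In particular, no fixed separation of the zeros guarantees uniqueness. For $n\ge784$, one can place $n$ points of a square lattice of spacing $\sqrt n/3\ge28/3$ in a disc of radius $n/3$. The constant in Choe's theorem~\cite{Choe} must therefore satisfy $C(n)\ge\sqrt n/3$ for these $n$.

\subsection{Exponential degeneracy for an arbitrary impurity}

\begin{theorem}\label{main}
For every impurity $\sigma$ and every $n\ge12$, there is a nonempty open set of positions $(x_1,\dots,x_n)\in\R^{2n}$ for which \eqref{eq} has at least $3^{\lfloor n/12\rfloor}$ topological solutions.
\end{theorem}

\begin{proof}
The estimates in the proof of Theorem~\ref{twelve} are strict, and \eqref{super} is a continuous condition on a compact disc. We can therefore choose a small neighborhood $\mathcal N$ of the configuration \eqref{F12} and a number $0<\delta<1/200$ with the following properties. For every configuration in $\mathcal N$, and every $w$ with $|w-1|\le\delta$ on $D_{24}$:
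\begin{itemize}
\item the zeros lie in $D_{15}$ at mutual distances greater than $28/3$, and $S^{\rm sep}(0)=-\ln2$;
\item $P^{\rm bub}$ is a supersolution on $D_{24}$, exceeds $2\delta$ on its boundary, and satisfies $P^{\rm bub}(0)<-\ln2$;
\item $P^{\rm bub}-u_0\ge-K$ on $D_{24}$, with a fixed constant $K$.
\end{itemize}
The last property holds because the logarithmic singularities of $P^{\rm bub}$ and $u_0$ cancel.

Let $k=\lfloor n/12\rfloor$. Place $k$ clusters from $\mathcal N$ at centers $c_1,\dots,c_k$, to be fixed shortly, and place the remaining $n-12k$ zeros anywhere in $D_1$. These positions form an open set.

Let $\Omega_0$ be the disc given by Lemma~\ref{well} at the origin, with $\varrho\ge2$ so large that $w\ge3/4$ outside $D_\varrho$. For $j\ge1$, let $\Omega_j$ be the disc given by the same lemma at $c_j$, with $\varrho=24$ and the above $K$. The radii of these discs do not depend on the centers. Put
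\[
Q=\min\{\ln\Lambda,\ \delta+e\Lambda\,G*\sigma_+\},\qquad\sigma_+=\max\{\sigma,0\}.
\]
By \eqref{crit}, the second entry is a supersolution wherever it is less than $1+\ln\Lambda$. So $Q$ is a positive supersolution on $\R^2$ that tends to $\delta$ at infinity.

Now fix the centers so far from the origin and from each other that $\Omega_0,\dots,\Omega_k$ are at mutual distances greater than $1$, and that $|\sigma|\le\delta$ and $Q\le2\delta$ on $\Omega_1,\dots,\Omega_k$. For $1\le i,j\le k$, define
\begin{align*}
P_j&=\begin{cases}\min\{Q,\ P^{\rm bub}\text{ of cluster }j\}&\text{on }D_{24}(c_j),\\
Q&\text{elsewhere},\end{cases}\\
S_i&=\begin{cases}S^{\rm sep}\text{ of cluster }i&\text{on }\Omega_i,\\
\text{the well of Lemma~\ref{well}}&\text{on }\Omega_l,\quad0\le l\le k,\ l\ne i,\\
-\ln2&\text{elsewhere}.\end{cases}
\end{align*}
Near the boundary of $D_{24}(c_j)$ we have $P_j=Q$, and near the boundary of each $\Omega_l$ we have $S_i=-\ln2$. These functions are therefore upper and lower barriers, respectively.

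We have $S_i<0<Q$ everywhere. For $i\ne j$ we also have $S_i-u_0\le-K\le P^{\rm bub}-u_0$ on $D_{24}(c_j)$. Hence $S_i\le P_j$ for $i\ne j$. Finally $P_j(c_j)<-\ln2=S_j(c_j)$, and Lemma~\ref{count} gives $3^k$ solutions.
\end{proof}

\section{Conclusions}

We have shown that the broken phase of the BPS Chern-Simons Higgs model has a discrete degeneracy that the abelian Higgs model lacks. The inhomogeneous vacuum of~\cite{KKSK} exists for every impurity in our class and is unique for Gaussian dips, but suitable bumps produce arbitrarily many vacua. For every impurity, vortices with the same zeros, flux and energy can be exponentially numerous. The positions of the zeros are therefore not global coordinates on the space of topological solutions, even in the homogeneous theory.

Our counts are lower bounds. We have not determined the smallest $n$ for which uniqueness fails when $\sigma=0$, and there is no reason to expect twelve to be optimal. For the Gaussian impurity, the parameters covered by neither Theorem~\ref{uniq} nor \eqref{window} remain open. We have also not proved that the solutions are nondegenerate. With that property, the gluing theorem of~\cite{HL} would turn Theorem~\ref{twelve} into a nonuniqueness result for topological solutions on a torus with collapsing zeros. It would also be interesting to see how slow vortex motion passes between the separated and the bubble solutions.

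\appendix

\section{Proof of the Counting Rule}

\emph{Regular barriers.} Put $\underline\psi_i=S_i-u_0$, and choose a constant $C\ge\ln\Lambda$ larger than all of these functions. We have $g(x,C)\ge0$. Indeed, $f\ge-\Lambda^2/4$ on the discs $D_{4/\Lambda}(x_a)$, while outside them $u_0=0$ and $e^C\ge w$.

The functions $\overline\psi_j=\min\{P_j-u_0,C\}$ are bounded and continuous. Since isolated points are removable,
\[
\Delta\underline\psi_i\ge g(x,\underline\psi_i),\qquad\Delta\overline\psi_j\le g(x,\overline\psi_j)
\]
on all of $\R^2$. We still have $\underline\psi_i\le\overline\psi_j$ for $i\ne j$, and $\underline\psi_j>\overline\psi_j$ somewhere.

Apply Lemma~\ref{well} at the origin, with $\varrho$ so large that all zeros lie in $D_{\varrho-1}$, and that $w\ge3/4$ and all $\overline\psi_j>0$ outside $D_\varrho$. Take $K$ large and extend the well by $-\ln2$. This gives one more lower barrier, whose regular part $\underline\psi_0$ lies below $C$ and below every $\overline\psi_j$.

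\emph{Existence.} Let $M=2e^{2C}+\Lambda e^C$, which bounds $|\partial_\psi g|$ for $\psi\le C$. On bounded continuous functions $\psi\le C$, define
\[
T\psi=(-\Delta+M)^{-1}\big(M\psi-g(x,\psi)\big).
\]
This map preserves order and is Lipschitz in the supremum norm. It sends bounded sets to sets bounded in $C^1$, because the kernel and its gradient are integrable. Its fixed points solve \eqref{reg}. The maximum principle gives $T\underline\psi_i\ge\underline\psi_i$, $T\overline\psi_j\le\overline\psi_j$ and $TC\le C$.

The iterates of $\underline\psi_0$ therefore increase, and those of $C$ decrease, locally uniformly to bounded solutions $\psi_-\le\psi_+$. They satisfy
\begin{equation}\label{order}
\psi_-\le\overline\psi_j,\qquad\underline\psi_i\le\psi_+ .
\end{equation}

Every bounded solution of \eqref{reg} tends to zero at infinity. To see this, translate it along any sequence of points going to infinity. By elliptic estimates, a subsequence converges locally uniformly to a bounded entire solution of $\Delta W=e^W(e^W-1)$. The function $\max\{W,0\}$ is bounded and subharmonic on the plane, hence constant. No positive constant is a solution, so $W\le0$. Then $W$ is bounded and superharmonic, hence constant, and so $W=0$.

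Thus $\psi_\pm$ belong to the space $C_0(\R^2)$ of continuous functions vanishing at infinity. This proves existence, for which the barriers $S_i$ and $P_j$ are not needed.

\emph{The index.} Let $Y=\{\psi\in C_0(\R^2):\psi_-\le\psi\le\psi_+\}$. This set is closed and convex, and $T$ maps it into itself. The image is relatively compact, since its elements are uniformly Lipschitz and decay uniformly.

We use the fixed point index $i(T,O,Y)$ of~\cite[Section 11]{Amann}. It is an integer defined for relatively open $O\subset Y$ with no fixed point on the boundary. It is additive, it depends only on the set of fixed points in $O$, and it vanishes if there are none. It satisfies $i(T,Y,Y)=1$ for every nonempty bounded closed convex $Y$ and compact $T:Y\to Y$. Moreover, if $Y'\subset Y$ is closed and convex and $T(\overline O)\subset Y'$, then $i(T,O,Y)=i(T,O\cap Y',Y')$.

For disjoint subsets $I,J\subset\{1,\dots,k\}$, put
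\[
Y_{IJ}=\{\psi\in Y:\ \psi\ge\underline\psi_i\text{ for }i\in I,\ \ \psi\le\overline\psi_j\text{ for }j\in J\}.
\]
This set is closed, convex and invariant under $T$. It is nonempty: by \eqref{order} and the ordering of the barriers, it contains the pointwise maximum of $\psi_-$ and the $\underline\psi_i$ with $i\in I$.

Let $O_{IJ}\subset Y_{IJ}$ be the subset where all the differences $\psi-\underline\psi_i$ and $\overline\psi_j-\psi$ in this definition have positive infimum. It is relatively open in $Y$. If $\psi\in Y_{IJ}$ is a fixed point, each such difference $d$ satisfies $(-\Delta+M)d\ge0$ and has positive lower limit at infinity. The maximum principle gives $\inf d>0$, so $\psi\in O_{IJ}$. It follows that
\begin{equation}\label{one}
i(T,O_{IJ},Y)=i(T,O_{IJ},Y_{IJ})=i(T,Y_{IJ},Y_{IJ})=1 .
\end{equation}

\emph{Counting.} Let $\Sigma$ be the compact set of fixed points in $Y$, and put
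\[
\mathcal A_j=\{\psi\in\Sigma:\psi\ge\underline\psi_j\},\qquad
\mathcal B_j=\{\psi\in\Sigma:\psi\le\overline\psi_j\}.
\]
By the preceding paragraph, these sets are both open and closed in $\Sigma$. They satisfy $\mathcal A_j\cap\mathcal B_j=\emptyset$, because $\underline\psi_j>\overline\psi_j$ somewhere. Every open and closed subset of $\Sigma$ has an index, namely that of an isolating neighborhood, and this index is additive.

For each of the $3^k$ ordered partitions $\{1,\dots,k\}=I\sqcup J\sqcup N$, consider the subset of $\Sigma$ with indicator function
\[
\prod_{i\in I}\mathbf 1_{\mathcal A_i}\prod_{j\in J}\mathbf 1_{\mathcal B_j}
\prod_{l\in N}\big(1-\mathbf 1_{\mathcal A_l}-\mathbf 1_{\mathcal B_l}\big).
\]
When the last product is expanded, every monomial is the indicator of a set of index one, by \eqref{one}. The subset therefore has index $(1-1-1)^{|N|}=\pm1$, so it is nonempty. The $3^k$ subsets are disjoint, which proves Lemma~\ref{count}.

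\section{Construction of the Wells}

Take $c=0$, and put $4b=n\Lambda^2/4+\Lambda$. Define the $C^1$ functions
\[
H=\begin{cases}br^2,&r\le\varrho,\\b\varrho^2\big(1+2\ln(r/\varrho)\big),&r\ge\varrho,\end{cases}
\qquad
\chi(t)=\begin{cases}t+\frac12,&t\le-1,\\-\frac12t^2,&-1\le t\le0,\\0,&t\ge0.\end{cases}
\]
For a constant $H_0>b\varrho^2+1$, let
\[
\psi=-\ln2+\chi(H-H_0),\qquad S=u_0+\psi .
\]
Then $\psi\le-\ln2$ and $e^S\le1/2$. We must show that $\Delta\psi\ge g(x,\psi)$.

On $D_\varrho$ we have $f(x,S)\le\frac12(\frac12+\Lambda)\le\Lambda$. Hence $g(x,\psi)\le4b=\Delta\psi$ there.

Outside $D_\varrho$ we have $u_0=0$ and $w\ge3/4$, so $g(x,\psi)\le-e^\psi/4<0$. In this region $H$ is harmonic, and $\Delta\psi=0$ except in the annulus $H_0-1\le H\le H_0$. In that annulus,
\[
\Delta\psi=-\Big(\frac{2b\varrho^2}r\Big)^2,\qquad g(x,\psi)\le-\frac{e^{-1/2}}8<-\frac1{16}.
\]
Choose $H_0$ so large that the annulus lies in $r\ge8b\varrho^2$. Then $\Delta\psi\ge-1/16$ in the annulus, and the inequality holds everywhere.

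By increasing $H_0$ we also obtain $\psi\le-K$ on $D_\varrho$. Finally, let $\varrho'$ be any radius beyond the annulus. These choices depend only on $n$, $\Lambda$, $\varrho$ and $K$, which proves Lemma~\ref{well}.

\end{document}
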